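# A short proof of Peherstorfer's theorem on accumulation points of recurrence coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Szegő weight on $l$ intervals with finitely many exterior point masses, Peherstorfer proved that a block of $2l-2$ consecutive recurrence coefficients converges along a subsequence exactly when the corresponding multiples of the harmonic measures converge modulo 1. He also gave an explicit homeomorphism between the two sets of accumulation points. We prove this from textbook facts. No asymptotic theorem for orthogonal polynomials is assumed, and no theory of Riemann surfaces or Fuchsian groups is used.

## 1. The theorem

Let $a_1<\dots<a_{2l}$ with $l\ge2$, and put
$$g=l-1,\qquad E_k=[a_{2k-1},a_{2k}],\qquad E=\bigcup_{k=1}^lE_k,\qquad \Omega=\overline{\mathbb C}\setminus E,\qquad H(z)=\prod_{j=1}^{2l}(z-a_j).$$
Take the branch $\sqrt H\sim z^l$ on $\mathbb C\setminus E$. Its boundary value from above is $ih$, where $h=(-1)^{l-k}\sqrt{|H|}$ on the band $E_k$. Let $d\sigma=dx/(\pi h)$, a signed measure on $E$. Let $\omega_k(z)$ be the harmonic measure of $E_k$ in $\Omega$, and write $\omega=(\omega_1,\dots,\omega_g)$ and $\omega_\infty=\omega(\infty)$.

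Throughout,
$$d\mu=w\,dx+\sum_i\mu_i\delta_{d_i},\qquad 0\le w\in L^1(E),\qquad \int_E\log w\,\frac{dx}{|h|}>-\infty,$$
with finitely many distinct $d_i\in\mathbb R\setminus E$ and $\mu_i>0$. The last inequality is Szegő's condition, since the equilibrium density of $E$ is comparable to $1/|h|$. The orthonormal polynomials $P_n=\gamma_nx^n+\cdots$, $\gamma_n>0$, satisfy
$$xP_n=\sqrt{\lambda_{n+2}}\,P_{n+1}+\alpha_{n+1}P_n+\sqrt{\lambda_{n+1}}\,P_{n-1}.$$
The coefficients are bounded because $\mu$ has compact support.

**Blocks and moments.** Put $\beta_{2n}=\alpha_{n+1}$ and $\beta_{2n+1}=\lambda_{n+2}$. For $n\ge g$ let
$$B_n=(\beta_{2n-g+1},\dots,\beta_{2n+g}).$$
Up to the order of its entries, this is the vector $(\boldsymbol\alpha^{l-1}_{1+n},\boldsymbol\lambda^{l-1}_{2+n})$ of [P]. Let
$$M_n=\Big(\int x^kP_n^2\,d\mu,\ \ \sqrt{\lambda_{n+2}}\int x^kP_{n+1}P_n\,d\mu\Big)_{k=1}^{g}.$$

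**Divisors.** Two copies of the gap $[a_{2j},a_{2j+1}]$, labelled $\delta=\pm1$ and glued at their endpoints, form a circle. Let $\mathcal D$ be the product of these $g$ circles. For $D=(x_j,\delta_j)_{j=1}^g\in\mathcal D$, let $R_D(z)=\prod_j(z-x_j)$, and let $F_D$ be the unique polynomial with
$$F_D-\sqrt H=O(z^{g-1})\ \text{ at }\infty,\qquad F_D(x_j)=-\delta_j\sqrt{H(x_j)}\quad(1\le j\le g).\tag{1}$$
The first condition fixes its two leading terms, and Lagrange interpolation gives the rest. Define the continuous maps
$$\tau(D)=\Big(\int_E x^kR_D\,d\sigma,\ \ \tfrac12\int_E x^kF_D\,d\sigma\Big)_{k=1}^g,\qquad A(D)=\tfrac12\sum_{j=1}^g\delta_j\,\omega(x_j)\in\mathbb R^g/\mathbb Z^g .$$
The Abel map $A$ is well defined because $\omega(x)\in\mathbb Z^g$ at the endpoints of the gaps. We write Acc for the set of subsequential limits of a sequence.

**Theorem** (Peherstorfer [P, Theorems 3.2 and 5.3]). *The map $A$ is a homeomorphism onto $\mathbb R^g/\mathbb Z^g$. Let $c$ be the constant in (6) below, and define $D_n$ by $A(D_n)=c-n\omega_\infty$. With the polynomial map $\mathcal I$ of Lemma 3,*
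$$\mathcal I(B_n)=M_n=\tau(D_n)+o(1).\tag{2}$$
*Moreover:*

*(a) Along any subsequence, if one of $B_n$, $M_n$, $D_n$ and $n\omega_\infty \bmod 1$ converges, then all four converge.*

*(b) The maps*
$$\operatorname{Acc}(B_n)\xrightarrow{\ \mathcal I\ }\operatorname{Acc}(M_n)\xrightarrow{\ \tau^{-1}\ }\operatorname{Acc}(D_n)\xrightarrow{\ A\ }c-\operatorname{Acc}(n\omega_\infty \bmod 1)$$
*are homeomorphisms.*

*(c) If $1,\omega_1(\infty),\dots,\omega_g(\infty)$ are linearly independent over $\mathbb Q$, then $\operatorname{Acc}(D_n)=\mathcal D$.*

Our $A$ is the map $\mathcal T\circ\mathcal A$ of [P], and our $\tau$ includes the normalizing factor $1/\pi$. We write $c$ as a flux instead of a boundary integral. Since $\tau$ and $A$ are injective, (2) determines $c$, so $D_n$ is the divisor of Widom's asymptotic formula, as in [P].

## 2. Earlier proofs and what is new

Peherstorfer's proof starts from the strong asymptotics of $P_n$ and of the functions of the second kind. These are due to Widom [W] and, with point masses, to Peherstorfer and Yuditskii [PY2]. They rest on extremal problems in Hardy spaces of multivalued or character-automorphic functions. The proof then rewrites Widom's conditions in Abelian integrals, following Aptekarev [Ap], and applies Abel's theorem and real Jacobi inversion.

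The other route I know to such asymptotics is that of Christiansen, Simon and Zinchenko [CSZ]. It uses the Fuchsian covering map, sum rules, Jost functions and Remling's theorem [R]. Both [PY2] and [CSZ] cover more general measures than are needed here.

What is new in this note is the proof, which assumes none of these results. It uses one explicit pair of functions with $\psi_n\chi_n=R_{D_n}$, and makes three simplifications.

1. The weight is approximated one band at a time, by Beurling's theorem in the disc. The resulting multiplier is single-valued and independent of $n$. The divisor therefore does not move, and no continuity with respect to characters has to be proved.
2. One residue computation with $\chi_n$ replaces the theory of the extremal problem.
3. Liouville's theorem, applied to $\psi_{n+1}\chi_n\pm\psi_n\chi_{n+1}$, replaces Abel's theorem and the passage to Abelian integrals.

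Several ideas are borrowed. Functions like $\psi_n$ go back to Akhiezer and Tomchuk [AT] and to [W]. Polynomial parts as trial polynomials go back to Faber and are used in [W]. Estimating the $L^2$ distance from $P_n$ to a model follows [PY1, PY2]. Lemma 1 is classical (see [SY] for the Abel map in this form), and Lemmas 2 and 3 are the triangularity observations of [P]. All three are proved below.

Besides basic complex analysis, we use the following textbook facts.

* The Dirichlet problem in $\Omega$ is solvable for continuous data, and $\Omega$ has a Green function.
* Functions in $H^2$ of the disc have boundary values almost everywhere and in $L^2$. If $W\ge0$ and $W,\log W\in L^1$ on the circle, then $W=|S|^2$ for a unique outer $S\in H^2$ with $S(0)>0$. The polynomial multiples of $S$ are dense in $H^2$ (Beurling). See [D].
* A continuous injection between manifolds of the same dimension is open (invariance of domain).
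* Under the hypothesis of (c), every tail of $(n\omega_\infty)$ is dense modulo 1 (Kronecker).

Call a function *real* if $f(\bar z)=\overline{f(z)}$. On $E$, the symbol $f$ means the boundary value from above. If $f$ is real, holomorphic and bounded between $E$ and a contour $\Gamma$ surrounding $E$, then collapsing $\Gamma$ onto $E$ gives
$$\frac1{2\pi i}\oint_\Gamma \frac{f\,dz}{\sqrt H}=\int_E\operatorname{Re}f\,d\sigma.\tag{3}$$
If the boundary values of such an $f$ are also real almost everywhere, they agree from the two sides. Then $f$ extends holomorphically across $E$ by Morera's theorem.

## 3. Three injective maps

**Lemma 1.** *$A:\mathcal D\to\mathbb R^g/\mathbb Z^g$ is a homeomorphism.*

*Proof.* Let $p$ be a real polynomial of degree less than $g$. Then $p/\sqrt H$ is $O(z^{-2})$ at infinity and imaginary on $E$. So $\operatorname{Re}\int_{a_{2l}}^zp\,dx/\sqrt H$ is single-valued and harmonic in $\Omega$, constant on each band, and zero on $E_l$. It is therefore a linear combination of $\omega_1,\dots,\omega_g$.

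Suppose $A(D)=A(D')$. On the $j$th circle, join the points of $D$ and $D'$ by a path $C_j$ that never reverses direction. It may be constant, or wind several times. Then
$$\tfrac12\sum_j\int_{C_j}\delta\,d\omega(x)\in\mathbb Z^g .$$
Changing the winding of $C_j$ by one turn changes this vector by $\pm(e_{j+1}-e_j)$, where $e_1,\dots,e_g$ is the standard basis and $e_l=0$. These vectors generate $\mathbb Z^g$, so we may choose the paths to make the sum zero. By the first paragraph,
$$\sum_j\int_{C_j}\frac{p(x)}{\sqrt{H(x)}}\,\delta\,dx=0\qquad\text{whenever }\deg p<g .$$
Both $\delta\,dx$ and $\sqrt H$ have constant sign along $C_j$. By placing at most one simple zero inside each of $E_2,\dots,E_g$, we can give $p$ any prescribed signs on the gaps. We can thus make the integral over every nonconstant $C_j$ positive. Hence all the paths are constant, and $D=D'$.

The image of $A$ is compact, and it is open by invariance of domain. So it is the whole torus. ∎

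**Lemma 2.** *$\tau$ is injective.*

*Proof.* By (3) with a large circle, $\int x^k\,d\sigma$ equals $0$ for $0\le k<g$ and $1$ for $k=g$. So a polynomial $q$ of exact degree $d<g$ has $\int x^{g-d}q\,d\sigma\neq0$. Both $R_D-R_{D'}$ and $F_D-F_{D'}$ have degree less than $g$, so both vanish if $\tau(D)=\tau(D')$. By (1), $D=D'$. ∎

**Lemma 3.** *$M_n=\mathcal I(B_n)$ for a polynomial map $\mathcal I$ depending only on $g$. This map is injective on the blocks whose $\lambda$-entries are positive.*

*Proof.* In terms of the Jacobi matrix $J$, the entries of $M_n$ are $s_k=(J^k)_{n,n}$ and $t_k=J_{n,n+1}(J^k)_{n+1,n}$. Expand them as sums over closed walks from $n$. A pause at $i$ has weight $\beta_{2i}$. A step between $i$ and $i+1$ has weight $\sqrt{\beta_{2i+1}}$, and such steps occur in pairs. Thus
$$s_1=\beta_{2n},\quad t_1=\beta_{2n+1},\quad s_2=\beta_{2n-1}+\beta_{2n}^2+\beta_{2n+1},\quad t_2=\beta_{2n+1}(\beta_{2n+2}+\beta_{2n}),\ \dots$$
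In the order $s_1,t_1,s_2,t_2,\dots$, each moment contains exactly one new variable: $\beta_{2n-k+1}$ for $s_k$ and $\beta_{2n+k}$ for $t_k$. It occurs in only one walk, which goes straight out, pauses once at the turning point if its length is odd, and comes straight back. The weight of that walk is the new variable times a product of earlier $\lambda$'s. So the variables can be recovered one after another. ∎

## 4. The model functions

**Szegő functions of single bands.** Let $\zeta_k$ be the inverse Joukowski map from $\overline{\mathbb C}\setminus E_k$ onto the unit disc, with $\zeta_k(\infty)=0$. Arc length on the circle corresponds to a measure on $E_k$ comparable to $dx/|h|$. By Szegő's condition there is a function $S_k$, outer in $H^2$ as a function of $\zeta_k$, with
$$|S_k|^2=2\pi|h|w\ \text{ on both sides of }E_k,\qquad S_k(\infty)>0.\tag{4}$$
It is real, holomorphic and zero-free on $\overline{\mathbb C}\setminus E_k$.

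Fix $r<1$ so close to $1$ that the filled ellipses $N_k=E_k\cup\{|\zeta_k|\ge r\}$ are disjoint and contain no $d_i$. Let $\Gamma=\bigcup_k\partial N_k$, oriented counterclockwise.

Let $G(z,y)$ be the Green function of $\Omega$, with $G(\cdot,y)=0$ for $y\in E$. Let $V$ solve the Dirichlet problem in $\Omega$ with the continuous data $\sum_{j\ne k}\log|S_j|$ on $E_k$. Put
$$U=\sum_k\log|S_k|-V+\sum_iG(\cdot,d_i).$$
Then
$$U-\log|S_k|\ \text{ extends continuously to }N_k\text{ and vanishes on }E_k.\tag{5}$$

**Fluxes.** For $u$ harmonic near $E$ but off $E$, let $\operatorname{fl}(u)\in\mathbb R^g$ be the vector of outward fluxes $\frac1{2\pi}\oint\partial_\nu u\,ds$ through small contours around $E_1,\dots,E_g$. By Green's formula, $\operatorname{fl}G(\cdot,y)=\omega(y)$ for $y\in\Omega$. Define
$$c=\tfrac g2\,\omega_\infty+\operatorname{fl}(U).\tag{6}$$

Write $D_n=A^{-1}(c-n\omega_\infty)=(x_j,\delta_j)_j$, suppressing $n$ in $x_j$ and $\delta_j$. Put $R_n=R_{D_n}$ and $F_n=F_{D_n}$. Consider
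$$u_n^\pm(z)=\tfrac12\log|R_n(z)|\pm\Big[\big(n-\tfrac g2\big)G(z,\infty)-U(z)+\tfrac12\sum_j\delta_jG(z,x_j)\Big].\tag{7}$$
The function $\frac12\big(\log|z-x_j|+\delta_jG(z,x_j)\big)$ has flux $\frac12\delta_j\omega(x_j)$ modulo $\mathbb Z^g$. When $x_j$ is an endpoint, this flux comes from the logarithm. Hence
$$\operatorname{fl}(u_n^+)\equiv n\omega_\infty-c+A(D_n)\equiv0\pmod{\mathbb Z^g}.$$

The singular terms of $u_n^+$ are $\frac{1-\delta_j}2\log|z-x_j|$ at $x_j\notin E$, $\log|z-d_i|$ at $d_i$, and $n\log|z|$ at infinity. All their coefficients are nonnegative integers. The total flux is zero, so the flux around $E_l$ is an integer too. Thus every period of the conjugate of $u_n^+$ lies in $2\pi\mathbb Z$, and there is a holomorphic function $\psi_n$ on $\mathbb C\setminus E$ with
$$\log|\psi_n|=u_n^+,\qquad \psi_n(d_i)=0,\qquad \psi_n\sim\kappa_nz^n\ \text{ at }\infty,\quad\kappa_n>0.$$
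It is real, because $u_n^+(\bar z)=u_n^+(z)$. Put
$$\chi_n=R_n/\psi_n,\qquad\qquad \theta_n=(-1)^{l-k}\chi_n/S_k\ \text{ on }N_k\setminus E_k .$$
Then $\log|\chi_n|=u_n^-$. So $\chi_n$ is holomorphic on $\mathbb C\setminus E$ except for at most simple poles at the $d_i$.

**Lemma 4.**

*(i) $\chi_n\to0$ locally uniformly on $\mathbb C\setminus\operatorname{supp}\mu$.*

*(ii) On $N_k\setminus E_k$, each $S_k\psi_n$ is bounded, and $\theta_n$ is bounded uniformly in $n$.*

*(iii) Almost everywhere on $E_k$ we have $\theta_n=\overline{S_k\psi_n}$. Equivalently, $\chi_n\,d\sigma=2\,\overline{\psi_n}\,w\,dx$.*

*Proof.* Let $L=a_{2l}-a_1$. For $x\in[a_1,a_{2l}]$ the maximum principle gives
$$\log|z-x|+G(z,x)\le G(z,\infty)+\log L .$$
Since $G\ge0$, (7) yields
$$|\psi_n|\le L^{g/2}e^{\,nG(\cdot,\infty)-U},\qquad|\chi_n|\le L^{g/2}e^{\,(g-n)G(\cdot,\infty)+U}.$$
With (5), this proves (i) and (ii).

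By (5) and (7), on $E_k$ we have
$$|S_k\psi_n|^2=|R_n|=(-1)^{l-k}R_n=S_k\psi_n\,\theta_n .$$
This is the first form of (iii). The second follows from (4). ∎

## 5. The polynomials are close to the model

Let $\Psi_n=2\operatorname{Re}\psi_n$ on $E$ and $\Psi_n(d_i)=0$. Norms and inner products are those of $L^2(\mu)$.

**Proposition 5.** *We have $\gamma_n/\kappa_n\to1$ and $\|P_n-\Psi_n\|\to0$. For every bounded measurable $\varphi$ and for $m\in\{n,n+1\}$,*
$$\int\varphi P_mP_n\,d\mu=\int_E\varphi\operatorname{Re}(\psi_m\chi_n)\,d\sigma+o(1).\tag{8}$$

*Proof.* **Step 1: the oscillating term.** As functions of $\zeta_k$, the products $\theta_m\theta_n$ are uniformly bounded on $r\le|\zeta_k|<1$ and tend to zero uniformly on $|\zeta_k|=r$. So each Laurent coefficient tends to zero, and the boundary values tend to zero weak-\* in $L^\infty$.

On $E_k$, the function $\psi_m\psi_nw$ equals $\overline{\theta_m\theta_n}$ times the fixed function $w/\overline{S_k}^{\,2}$, whose modulus $1/(2\pi|h|)$ is integrable. Hence $\int_E\varphi\,\psi_m\psi_nw\,dx\to0$ for every bounded $\varphi$. Since
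$$\Psi_m\Psi_n=2\operatorname{Re}(\psi_m\overline{\psi_n})+2\operatorname{Re}(\psi_m\psi_n),$$
Lemma 4(iii) gives
$$\int\varphi\,\Psi_m\Psi_n\,d\mu=\int_E\varphi\operatorname{Re}(\psi_m\chi_n)\,d\sigma+o(1).\tag{9}$$
In particular $\|\Psi_n\|^2=\int R_n\,d\sigma+o(1)=1+o(1)$.

**Step 2: a residue computation.** Formula (3) also holds for $f=P_n\chi_n$. Indeed, in the variable $\zeta_k$, this $f$ is a bounded holomorphic function times $S_k\in H^2$. It therefore converges in $L^2$ as the contour approaches the unit circle, across which $dz/\sqrt H$ is holomorphic. By Lemma 4(iii), the right side of (3) is $\langle P_n,\Psi_n\rangle$.

At infinity, $P_n\chi_n/\sqrt H\sim(\gamma_n/\kappa_n)z^{-1}$. The residue theorem gives
$$\frac{\gamma_n}{\kappa_n}=\langle P_n,\Psi_n\rangle+\sum_iP_n(d_i)\operatorname*{Res}_{d_i}\frac{\chi_n}{\sqrt H}.$$
Here $|P_n(d_i)|\le\mu_i^{-1/2}$, and the residues tend to zero by Lemma 4(i). Therefore
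$$\|P_n-\Psi_n\|^2=2-2\gamma_n/\kappa_n+o(1).\tag{10}$$
It remains to show that $\limsup\kappa_n/\gamma_n\le1$. Then (10) gives the first two assertions, and (9) gives (8).

**Step 3: a trial polynomial.** Fix $\varepsilon>0$. By Beurling's theorem there are polynomials $q_k$ such that $\Phi_k=q_k(\zeta_k)S_k$ is as close to $1$ in $H^2$ as we wish. Taking real parts of the coefficients and rescaling, we may assume that $q_k$ is real and $\Phi_k(\infty)=1$. Put $\Phi=\prod_k\Phi_k$.

Closeness in $H^2$ makes $\Phi_k$ uniformly close to $1$ on the other bands. Also $|\psi_n|^2w=|R_n|/(2\pi|h|)\le L^g/(2\pi|h|)$. So we can choose the $q_k$ such that
$$\int_E|\Phi-1|^2|\psi_n|^2w\,dx\le\varepsilon^2\qquad\text{for all }n.\tag{11}$$

Let $f_n=\Phi\psi_n$, and let $T_n=\kappa_nz^n+\cdots$ be its polynomial part at infinity. On $N_k\setminus E_k$ consider
$$f_n=q_k(\zeta_k)\,S_k\psi_n\prod_{j\ne k}\Phi_j\qquad\text{and}\qquad f_n^*:=q_k(1/\zeta_k)\,\theta_n\prod_{j\ne k}\Phi_j .$$
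By Lemma 4, both are real and bounded, $f_n^*=\overline{f_n}$ on $E$, and $f_n^*\to0$ uniformly on $\Gamma$. In particular, $f_n+f_n^*$ extends holomorphically across $E$.

On $\Gamma$ write $f_n^*=(f_n+f_n^*-T_n)-(f_n-T_n)$. The first bracket is holomorphic inside $\Gamma$. The second is holomorphic outside $\Gamma$ and vanishes at infinity. By Cauchy's formula,
$$\frac1{2\pi i}\oint_\Gamma\frac{f_n^*(\xi)}{\xi-z}\,d\xi=\begin{cases}(f_n+f_n^*-T_n)(z),&z\text{ inside }\Gamma,\\ (f_n-T_n)(z),&z\text{ outside }\Gamma.\end{cases}$$
The left side tends to zero uniformly on $\operatorname{supp}\mu$. So $T_n=2\operatorname{Re}(\Phi\psi_n)+o(1)$ uniformly on $E$, and $T_n(d_i)\to0$. By (11), $\|T_n-\Psi_n\|\le2\varepsilon+o(1)$. Hence
$$\kappa_n/\gamma_n=\langle T_n,P_n\rangle\le\|T_n\|\le1+2\varepsilon+o(1).$$
As $\varepsilon$ was arbitrary, the proof is complete. ∎

## 6. Proof of the theorem

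Put $\rho_n=\kappa_n/\kappa_{n+1}$ and
$$X=2\rho_n\psi_{n+1}\chi_n,\qquad Y=2\rho_n\psi_n\chi_{n+1}.$$
The function $U$ cancels in $\log|X|$ and $\log|Y|$, so $X$ and $Y$ are holomorphic on $\mathbb C\setminus E$. They are real. By Lemma 4 they are bounded near $E$ and satisfy $Y=\overline X$ on $E$. At infinity, $X\sim2z^l$ and $Y=O(z^{g-1})$.

Thus $F=(X+Y)/2$ and $(X-Y)\sqrt H/2$ have real boundary values and extend across $E$. By Liouville's theorem they are polynomials. The second is monic of degree $2l$ and vanishes at every $a_j$, so it equals $H$. Hence
$$X=F+\sqrt H,\qquad Y=F-\sqrt H,\qquad F^2-H=4\rho_n^2R_nR_{n+1}.\tag{12}$$

We check that $F$ satisfies (1) for $D=D_n$, so that $F=F_n$.

* At infinity, $F-\sqrt H=Y=O(z^{g-1})$.
* If $x_j$ lies in the open gap, then (7) shows that $X(x_j)=0$ when $\delta_j=1$, and $Y(x_j)=0$ when $\delta_j=-1$.
* If $x_j$ is an endpoint, the last identity in (12) gives $F(x_j)=0$.

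By Proposition 5, the bounded sequence $\sqrt{\lambda_{n+2}}=\gamma_n/\gamma_{n+1}$ equals $\rho_n+o(1)$. On $E$ we have $\psi_n\chi_n=R_n$ and $\operatorname{Re}X=F_n$. So (8) becomes
$$\begin{aligned}\int\varphi P_n^2\,d\mu&=\int_E\varphi R_n\,d\sigma+o(1),\\ \sqrt{\lambda_{n+2}}\int\varphi P_{n+1}P_n\,d\mu&=\tfrac12\int_E\varphi F_n\,d\sigma+o(1).\end{aligned}\tag{13}$$
Taking $\varphi=x^k$ on $\operatorname{supp}\mu$ and using Lemma 3, we obtain (2).

At a fixed interior point $x$ of $E$, (12) gives $4\rho_n^2L^{2g}\ge|H(x)|>0$. So $\inf_n\lambda_{n+2}>0$, and the blocks $B_n$ lie in a compact set on which $\mathcal I$ is injective.

Now let $f$ be a continuous injection of a compact metric space into a metric space, and suppose $\operatorname{dist}(y_n,f(v_n))\to0$. Since $f$ is a homeomorphism onto its closed image, $v_n$ and $y_n$ converge along the same subsequences, and $f$ maps $\operatorname{Acc}(v_n)$ homeomorphically onto $\operatorname{Acc}(y_n)$. By Lemmas 1–3 this applies to each of
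$$M_n=\mathcal I(B_n),\qquad M_n=\tau(D_n)+o(1),\qquad c-n\omega_\infty=A(D_n).$$
This proves (a) and (b). Part (c) follows from (b), Lemma 1 and Kronecker's theorem. ∎

## 7. Zeros in the gaps

The companion result on zeros also follows. Let $\mathcal Q_n(z)=\int P_n(x)(z-x)^{-1}d\mu(x)$.

**Corollary** ([P, Theorem 4.3]). *Let $D=(y_j,\delta_j)_j\in\mathcal D$, with no $y_j$ in $\operatorname{supp}\mu$. Along any subsequence, $M_n\to\tau(D)$ if and only if each $y_j$ is a limit of zeros both of $P_n\mathcal Q_n$ and of $P_{n+(1+\delta_j)/2}\,\mathcal Q_{n+(1-\delta_j)/2}$.*

*Proof.* Orthogonality gives $P_n\mathcal Q_m=\int P_nP_m(z-x)^{-1}d\mu$ for $m\ge n$, and $P_{n+1}\mathcal Q_n=P_n\mathcal Q_{n+1}+\lambda_{n+2}^{-1/2}$. Take $\varphi=(z-x)^{-1}$ in (13) and evaluate the right sides by (3). For $\delta=\pm1$ this gives
$$P_n\mathcal Q_n=\frac{R_n}{\sqrt H}+o(1),\qquad 2\sqrt{\lambda_{n+2}}\,P_{n+(1+\delta)/2}\,\mathcal Q_{n+(1-\delta)/2}=\frac{F_n}{\sqrt H}+\delta+o(1).$$
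The errors are locally bounded on $\mathbb C\setminus\operatorname{supp}\mu$, so they tend to zero locally uniformly there.

Suppose $D_n\to D'$ along a further subsequence. By Hurwitz's theorem, the condition on zeros holds along it exactly when $R_{D'}(y_j)=0$ and $F_{D'}(y_j)=-\delta_j\sqrt{H(y_j)}$ for all $j$, that is, when $D'=D$. Since $\mathcal D$ is compact, the condition on zeros is equivalent to $D_n\to D$. By (2) and Lemma 2, this is equivalent to $M_n\to\tau(D)$. ∎
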